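# Short proofs of the Huneke–Polini–Ulrich bounds on generators of licci ideals

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $S$ be a standard graded polynomial ring over a field $k$, with homogeneous maximal ideal $\mathfrak m$. Let $I$ be a homogeneous ideal of codimension $c\ge1$ such that $S/I$ is Cohen–Macaulay. Write $\mu(I)$ for its minimal number of generators. Write $t_i$ and $T_i$ for the smallest and largest shifts at step $i$ of the minimal free resolution of $S/I$. The ideal is *licci* if it lies in the linkage class of a complete intersection.

### Known results

Huneke, Polini and Ulrich [HPU] conjecture that $\mu(I)\le T_c$ whenever $I$ is licci. Their central result is the following.

> **[HPU, Theorem 3.1].** If $I$ is licci, is generated in one degree $\delta$, and satisfies $t_i>(i-1)\delta$ for $2\le i\le c$, then $\mu(I)\le(c-1)\delta+1\le T_c$.

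Their proof, the only one I know of, rests on the Boij–Söderberg decomposition theorem of Eisenbud and Schreyer [ES]. They combine the result with the inequality $T_c>(c-1)t_1$ for licci ideals [HU1, Corollary 5.13] and a theorem on the regularity of Tor [EHU]. This gives the same bound in two cases [HPU, 3.2–3.5]:

- licci ideals with nearly pure resolutions, meaning $t_i=T_i$ for $i\ne2$, where $c\ge3$;
- equigenerated Gorenstein licci ideals with $T_p\le pT_1$ for $1\le p<c$, such as monomial ones.

Huneke [H] had asked whether the bound holds for all equigenerated Gorenstein licci ideals.

A separate argument [HPU, Theorem 5.2] proves the conjecture for ideals containing a maximal regular sequence of quadrics. Other cases are treated in [HPU, §2], [HPU2] and [MMM].

### What is new

The main contribution is a half-page proof of the central theorem, under weaker hypotheses.

**Theorem A.** *Suppose that $S/I$ is Cohen–Macaulay of codimension $c$, that $I$ is generated in degrees at most $\delta$, and that $t_i>(i-1)\delta$ for $2\le i\le c$. Then*
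$$\mu(I)\le(c-1)\delta+1\le t_c .$$

The proof, in Section 2, obtains the bound from the injectivity of one linear map. It uses only the cohomology of line bundles on $\mathbb P^1$ and the Künneth formula. Tensoring a resolution with a bundle that comes from a product of projective lines is an idea of Eisenbud and Schreyer [ES]. However, we use none of their theorems: the positivity theorem, the description of the facets and the decomposition into pure diagrams are all unnecessary.

The remaining sections are independent of Section 2. First we shorten the proof of the theorem on quadrics.

**Theorem B** ([HPU, Theorem 5.2]). *If a homogeneous licci ideal $I\subset k[x_1,\dots,x_n]$ contains a regular sequence of $n$ quadrics, then $\mu(I)\le T_n$. Equivalently, $\mu(I)-n$ is at most the top socle degree $T_n-n$ of $S/I$.*

Then we show that, for equigenerated licci ideals, only the hypothesis on the last shift is needed.

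**Theorem C.** *Let $I$ be licci and generated in degree $\delta$. If $e:=t_c-(c-1)\delta$ is positive, then*
$$\mu(I)\le(c-1)\lfloor\delta/e\rfloor+1 .$$
*In particular, $\mu(I)\le(c-1)\delta+1\le T_c$ for every licci ideal generated in degree $\delta$ with $t_c=T_c$.*

Theorem C appears to be new. It contains [HPU, 3.1–3.5] and answers Huneke's question affirmatively. Its proof uses only basic linkage. The general conjecture $\mu(I)\le T_c$ is not settled here.

## 2. Proof of Theorem A

If $c=1$, then $I$ is principal and the claim is clear. So let $n=c-1\ge1$. The second inequality is the hypothesis for $i=c$. For the first, we may assume that $k$ is algebraically closed.

Choose a linear subspace $\mathbb P^n\subset\operatorname{Proj}S$ disjoint from $V(I)$. Let $X=(\mathbb P^1)^n$, with coordinates $(u_i:v_i)$. The $n+1$ coefficients of the polynomial $\prod_{i=1}^n(u_iz+v_i)$ have no common zero on $X$. They define a morphism $X\to\mathbb P^n$ that pulls $\mathcal O(1)$ back to $\mathcal O(1,\dots,1)$.

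Away from $V(I)$, the sheafified minimal resolution of $S/I$ is a locally split exact complex of vector bundles. Pull it back to $X$ and tensor with $\mathcal O(\delta,2\delta,\dots,n\delta)$. We obtain an exact complex
$$0\to E_c\to\cdots\to E_1\to E_0\to0,$$
in which each summand $S(-j)$ has become
$$\mathcal O(\delta-j,\ 2\delta-j,\ \dots,\ n\delta-j).\tag{1}$$

Let $2\le i\le c$. A summand of $E_i$ has $j>(i-1)\delta$, so the first $i-1$ entries of (1) are negative. A line bundle of negative degree on $\mathbb P^1$ has no $H^0$. By the Künneth formula, this summand therefore has no cohomology in degrees below $i-1$. Hence $H^{i-2}(E_i)=0$.

Put $Z_i=\ker(E_i\to E_{i-1})$, so that $Z_c=0$. The sequences $0\to Z_i\to E_i\to Z_{i-1}\to0$ now give injections
$$H^0(Z_1)\hookrightarrow H^1(Z_2)\hookrightarrow\cdots\hookrightarrow H^{c-1}(Z_c)=0 .$$
Thus $H^0(E_1)\to H^0(E_0)$ is injective.

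Each of the $\mu(I)$ summands of $E_1$ has $j\le\delta$. Counting sections in (1) gives
$$\mu(I)\prod_{i=0}^{n-1}(i\delta+1)\ \le\ h^0(E_1)\ \le\ h^0(E_0)\ =\ \prod_{i=1}^{n}(i\delta+1).$$
Cancelling common factors leaves $\mu(I)\le n\delta+1$. ∎

Licci ideals are Cohen–Macaulay [PS], so this completes the proof of [HPU, Theorem 3.1] over every field.

## 3. Background on linkage

This section is needed only for Theorems B and C, and nothing in it is new.

Let $A$ be a regular local ring or a polynomial ring over a field. Let $I\subset A$ be perfect of height $c\ge2$. Let $\mathfrak a\subset I$ be generated by a regular sequence of length $c$. We call $J=\mathfrak a:I$ a *link* of $I$, allowing $J=A$. We use three standard facts.

**(L1)** [PS] We have $I=\mathfrak a:J$ and $J/\mathfrak a\cong\operatorname{Ext}^c_A(A/I,A)$. If $I\neq\mathfrak a$, then $J$ is perfect of height $c$.

**(L2)** [PS] Suppose that $A$ is $\mathbb Z$-graded and the regular sequence consists of forms of degree $\delta$. Suppose that $A/I$ has a graded free resolution of length $c$, with first shifts $p_i$ and last shifts $s_j$. The mapping cone gives such a resolution of $A/J$, with last shifts $c\delta-p_i$. Its generators for $J$ are those of $\mathfrak a$ together with forms of degrees $c\delta-s_j$. If the grading is positive and the given resolution is minimal, the latter forms minimally generate $J/\mathfrak a$.

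**(L3)** In the local or positively graded setting, let $y$ be a sequence that is regular on $A$ and on $A/\mathfrak a$. Then $y$ is regular on $A/I$ and, if $J\ne A$, on $A/J$. Modulo $y$ we have $\bar J=\bar{\mathfrak a}:\bar I$.

Fact (L3) holds because $A/I$ and $A/J$ are maximal Cohen–Macaulay modules over the Gorenstein ring $A/\mathfrak a$, and duals of such modules commute with reduction modulo $y$ [BH, Proposition 3.3.3].

For $A$ local, let $\lambda(I)$ be the least number of links leading from $I$ to the unit ideal, with $\lambda(A)=0$. Then $I$ is licci exactly when $\lambda(I)<\infty$. From now on, a homogeneous ideal $I\subset S$ is called licci if $I_{\mathfrak m}$ is. This includes ideals that are licci in $S$ itself, since a chain of links can be localized and stopped at the first unit ideal.

Let $f$ be a column of generators of $I$, and let $Z$ be a matrix of new variables with $c$ rows. Then $Zf$ is a regular sequence in $A[Z]$. Indeed, a prime containing its first $i$ entries either contains $I$ or omits some $f_j$. Over $A_{f_j}$ these entries are part of a system of variables, so in both cases the prime has height at least $i$. The ideal $(Zf):IA[Z]$ is called a *generic link*.

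The next two lemmas are due to Huneke and Ulrich [HU1]. We include their short proofs.

**Lemma 1.** *Let $(A,\mathfrak n)$ be regular local, let $I$ be licci, and let $J$ be a generic link of $I$. Then $\lambda(J_{\mathfrak nA[Z]})<\lambda(I)$.*

*Proof.* Take a shortest chain of links $I=I_0,I_1,\dots,I_m=A$. Write its first regular sequence as $Cf$, with $C$ a matrix over $A$, and put $A'=A[Z]_{(\mathfrak n,\,Z-C)}$. By (L3), $JA'$ reduces to $I_1$ modulo $Z-C$.

Lift the second regular sequence to $JA'$ and link by it. By (L3), the result reduces to $I_2$. Continuing in this way, we get from $JA'$ to the unit ideal in $m-1$ links. Now localize at $\mathfrak nA'$. ∎

**Lemma 2.** *Give the variables of $S$ arbitrary positive degrees. If $I$ is homogeneous, licci of height $c$, and generated in degrees at least $\delta>0$, then $T_c>(c-1)\delta$.*

*Proof.* Suppose not. Then $c\ge2$, and $S/I$ has a resolution with first shifts at least $\delta$ and last shifts at most $(c-1)\delta$. Form a generic link, setting $\deg Z_{ij}=\delta-\deg f_j\le0$. By (L2), the link has a resolution with the same two properties, so we can repeat the construction.

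All the resulting ideals are generated in positive degrees, while all new variables have degree at most $0$. Hence they all lie in the extension of $\mathfrak m$. By Lemma 1, their localizations there give an infinite strictly decreasing sequence of values of $\lambda$, which is impossible. ∎

## 4. Proof of Theorem B

As in [HPU], we link twice and use induction on $n$. The simplification comes from bounding $\mu(I/\mathfrak q)$, where $\mathfrak q$ is the complete intersection of quadrics. We then never have to count socle elements or linear forms.

We may assume that $k$ is infinite. Call a proper homogeneous ideal $I$ *stably licci* if $(I,y_1,\dots,y_p)\subset S[y_1,\dots,y_p]$ is licci for some $p\ge0$. This property passes to proper homogeneous links. It also passes to $I/(\ell)\subset S/(\ell)$ for a nonzero linear form $\ell\in I$. Lemma 2 holds for stably licci ideals: give each $y_i$ degree $\delta$, which adds $p\delta$ to both sides of the inequality.

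**Claim.** *Let $I\subset k[x_1,\dots,x_n]$ be stably licci, and let $\mathfrak q\subset I$ be generated by a regular sequence of $n$ quadrics. Then $\mu(I/\mathfrak q)\le n$. If $I\subset\mathfrak m^2$, then $\mu(I/\mathfrak q)\le n-1$.*

*Proof.* This is clear if $n=1$ or $I=\mathfrak q$, so assume neither holds. For a nonzero linear form $\ell$, let bars denote reduction modulo $\ell$. Choose $\mathfrak q'\subset\bar{\mathfrak q}$ generated by a regular sequence of $n-1$ quadrics.

If $I$ contains such a form $\ell$, induction gives $\mu(I/\mathfrak q)\le1+\mu(\bar I/\mathfrak q')\le n$.

If $I\subset\mathfrak m^2$, then $2n-T_n\le1$ by Lemma 2. By (L2), the proper ideal $J=\mathfrak q:I$ contains a nonzero linear form $\ell$. Put $K=\mathfrak q':\bar J$. By (L1), both $I/\mathfrak q$ and $K/\mathfrak q'$ are canonical modules of the ring $S/J=\bar S/\bar J$. Since $K$ is stably licci or the unit ideal, induction gives
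$$\mu(I/\mathfrak q)=\mu(K/\mathfrak q')\le n-1 .\qquad∎$$

Theorem B is clear for $I=\mathfrak m$. Otherwise, factor out the linear forms of $I$, which lowers $\mu(I)$ and the largest last shift by the same amount. We are left with a stably licci ideal $I\subset\mathfrak m^2$. The Claim and Lemma 2 give $\mu(I)\le2n-1\le T_n$. ∎

## 5. Proof of Theorem C

We show that $I$ can be turned into the unit ideal by at most $\delta/e$ elementary moves, each changing the number of generators by at most $c-1$. The shape of the bound was suggested by the pairs of partitions, of sizes $(c-1)r+1$ and $r$, that Guerrieri, Ni and Weyman use to describe licci ideals [GNW]. We use none of their results.

A complete intersection has $e=\delta$ and satisfies the bound. So assume that $I$ is not one. In particular, $c\ge2$.

**Step 1. Deform $I$ by generic double links.** Let $P$ be a positively graded polynomial ring over a field. Let $L\subset P$ be a homogeneous perfect ideal with the same graded Betti numbers as $I$, and let $f$ be a column of minimal homogeneous generators of $L$.

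Adjoin to the ground field the entries of generic matrices $Z$ and $V$, of sizes $c\times\mu(I)$ and $c\times c$. Put $a=Zf$. By (L2),
$$J=(a):L=(a,g_1,\dots,g_t),\qquad \deg g_j\le c\delta-t_c=\delta-e .$$
Form $P'$ by adjoining a $c\times t$ matrix $U$ of polynomial variables, with $\deg U_{ij}=\delta-\deg g_j\ge e$. In $P'$ put
$$a'=Va+Ug,\qquad L'=(a'):J .$$
Modulo $U$, the sequence $a'$ becomes $Va$, which generates $(a)$. By (L3), $U$ is regular on $P'/L'$, and $L'$ reduces to $(a):J=L$. So $L'$ again has the graded Betti numbers of $I$.

Starting from $L_0=I$ and iterating, we obtain ideals $L_i\subset P_i$, all generated in degree $\delta$. After localizing at the extension of $\mathfrak m$, each step consists of two generic links. By Lemma 1,
$$L_N\not\subset\mathfrak mP_N\quad\text{for some }N .$$
(If the local unit ideal is first reached at an intermediate ideal $J$, then $a'$ has an entry outside $\mathfrak mP'$, so $L'\not\subset\mathfrak mP'$ as well.)

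**Step 2. Keep at most $\delta/e$ of the new variables.** Some generator of $L_N$ contains a monomial involving only the $U$-variables of the $N$ steps. This monomial has degree $\delta$, so it involves $r\le\lfloor\delta/e\rfloor$ distinct variables. Extend the whole chain to $P_N$ and set all the other $U$-variables to zero. Call the resulting polynomial ring $Q$.

The chain remains a chain of links in $Q$. Indeed, if *all* $U$-variables are set to zero, each $a$ becomes a sequence of $c$ generic combinations of generators of $I$, and each $a'$ becomes $Va$. These are regular sequences. Homogeneous regular sequences can be permuted, so (L3) applies to any subset of the $U$-variables.

The new chain starts at $IQ$. Its last ideal is not contained in $\mathfrak p=\mathfrak mQ$, because the chosen monomial survives.

**Step 3. Count generators.** In each double link of the new chain, $L=(Va):J$ and $L'=(a'):J$. The sequences $Va$ and $a'$ differ only in the rows where $U$ has a surviving variable. Change these entries one at a time. The intermediate sequences lie in $J$. They are regular because they become regular when all $U$-variables are set to zero.

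Altogether, we pass from $IQ$ to the last ideal by at most $r$ moves of the form
$$H=(b,h):J\quad\longmapsto\quad H'=(b,h'):J,$$
where $b$ has length $c-1$ and both $b,h$ and $b,h'$ are regular sequences in $J$. Put $B=Q/(b)$. Evaluation at the nonzerodivisors $h$ and $h'$ gives
$$H/(b)\ \cong\ \operatorname{Hom}_B(J/(b),B)\ \cong\ H'/(b).$$
Hence $\mu(H_{\mathfrak p})\le\mu(H'_{\mathfrak p})+c-1$. At $\mathfrak p$ the last ideal is the unit ideal, which has one generator. Since $S_{\mathfrak m}\to Q_{\mathfrak p}$ is flat and local,
$$\mu(I)=\mu(IQ_{\mathfrak p})\le1+(c-1)r\le1+(c-1)\lfloor\delta/e\rfloor .$$

Finally, if $t_c=T_c$, then $e\ge1$ by Lemma 2. This gives the last assertion of the theorem. ∎

Equality holds for complete intersections. It also holds for the submaximal Pfaffians of a general alternating matrix of size $2m+1$ with entries of degree $e$, where $c=3$ and $\delta=me$.
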